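# Embedding inverse semigroups and locally compact semigroups in $\mathbb N^{\mathbb N}$ and $I_{\mathbb N}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise, by conditions at the idempotents, the ditopological inverse semigroups that embed topologically in $\mathbb N^{\mathbb N}$ and the weakly ditopological ones that embed in $I_{\mathbb N}$. Since these two properties are necessary, this covers all topological inverse semigroups. Bardyla, Elliott, Mitchell and Péresse gave an embedding criterion for Clifford semigroups that are countable and Polish, or whose idempotents form a $U$- or $U_2$-semilattice. We determine exactly the semilattices over which their criterion is valid, and deduce that it holds for all Polish Clifford semigroups. We also extend it to all countable Polish inverse semigroups and to all inverse semigroups with a locally compact semilattice. Finally, we characterise all locally compact subsemigroups of $\mathbb N^{\mathbb N}$.

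## 1. Introduction

All spaces are Hausdorff, and transformations of $\mathbb N$ act on the right. The monoid $\mathbb N^{\mathbb N}$ has the pointwise topology. The symmetric inverse monoid $I_{\mathbb N}$ has the topology generated by the sets $\{s:as=b\}$, $\{s:a\notin\operatorname{dom}s\}$ and $\{s:a\notin\operatorname{im}s\}$. The letter $M$ denotes either monoid. "Embeds" always means "is topologically isomorphic to a subsemigroup of". Second countability is necessary for embedding in $M$.

In a *topological inverse semigroup* $S$, both multiplication and inversion are continuous. We write $E$ for its semilattice of idempotents and $G_e$ for the maximal subgroup at $e\in E$. We put
$$d(s)=ss^{-1},\qquad r(s)=s^{-1}s,\qquad {\uparrow}A=\{s\in S: a\le s\text{ for some }a\in A\},$$
where $a\le s$ means $a=d(a)s$. The semigroup is *Clifford* if $d=r$. A *filter* of $E$ is a non-empty subsemilattice that is upward closed in $E$.

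The semigroup $S$ is *ditopological* if, for each $x\in S$ and each neighbourhood $O$ of $x$, there are neighbourhoods $U$ of $x$ and $W$ of $d(x)$ with
$${\uparrow}U\cap d^{-1}(W)\subseteq O .$$
It is *weakly ditopological* if we only require ${\uparrow}U\cap d^{-1}(W)\cap r^{-1}(V)\subseteq O$, for some neighbourhood $V$ of $r(x)$. These are equivalent to [1, Definitions 2.6 and 3.11], as one sees by shrinking $U$ so that $d(U)\subseteq W$. The notions come from [2, 10], and they coincide for Clifford semigroups.

### Previous results

There are general embedding criteria in terms of an auxiliary structure on the whole semigroup. These use a family of right congruences generating the topology (Elliott et al. [4, Theorems 5.5 and 5.21]), a non-expansive ultrametric (Bodirsky and Schneider [3]), or an equivariant zero-dimensional compactification (Megrelishvili and Shlossberg [8]).

Bardyla, Elliott, Mitchell and Péresse [1] sought criteria that do not require one to find such a structure. Their model is the classical fact that a second-countable group embeds in $M$ if and only if it is *non-archimedean*, meaning that its open subgroups form a base at the identity [1, Theorem 2.5]. Consider the following necessary condition for embedding in $M$.

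> **Condition $(C_M)$.** $S$ is ditopological (if $M=\mathbb N^{\mathbb N}$) or weakly ditopological (if $M=I_{\mathbb N}$); $E$ embeds in $M$; and every maximal subgroup of $S$ embeds in $M$.

They proved that $(C_M)$ is sufficient for a **Clifford** semigroup in these cases:

* $S$ is countable and Polish [1, Theorems 2.7 and 2.9].
* $M=I_{\mathbb N}$ and $E$ is a $U$-semilattice, or $M=\mathbb N^{\mathbb N}$ and $E$ has the stronger property $U_2$ [1, Theorems 2.11 and 2.12].

Here $E$ is a *$U$-semilattice* if every neighbourhood of each $e\in E$ contains a lower bound of some neighbourhood of $e$. Using Numakura's theorem [9], they also proved that a **compact** semigroup embeds in $\mathbb N^{\mathbb N}$, and a compact inverse semigroup embeds in $I_{\mathbb N}$, if and only if it is metrizable and totally disconnected [1, Theorems 2.3 and 2.4]. To my knowledge, these are the best previous results of this kind.

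### New results

Say that $S$ has *small subsemigroups* if every neighbourhood of each idempotent $e$ contains a subsemigroup that is a neighbourhood of $e$. Call a set $C\subseteq E$ *stable* if each $e\in E$ has a neighbourhood $U$ in $S$ such that
$$sfs^{-1}\in C\iff ef\in C\qquad\text{for all } s\in U,\ f\in E. \tag{1}$$

**Theorem A.** *Let $S$ be a second-countable topological inverse semigroup.*

1. *$S$ embeds in $\mathbb N^{\mathbb N}$ if and only if it is ditopological, it has small subsemigroups, and the stable sets form a base of $E$.*
2. *$S$ embeds in $I_{\mathbb N}$ if and only if it is weakly ditopological, it has small subsemigroups, and the stable filters and their complements form a subbase of $E$.*

For groups this is the classical criterion. For Clifford semigroups, the following property of a topological semilattice turns out to be decisive.

> **Property (L).** If $e_n\to e$, then every neighbourhood of $e$ contains an element $f$ such that $f\le e_n$ for infinitely many $n$.

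**Theorem B.**

1. *A second-countable topological Clifford semigroup embeds in $M$ if and only if it is ditopological, it has small subsemigroups, and $E$ embeds in $M$.*
2. *Let $Y$ be a topological semilattice that embeds in $M$. Then $(C_M)$ characterises embeddability in $M$ among second-countable topological Clifford semigroups with $E\cong Y$ if and only if $Y$ has (L). If (L) fails, there is a commutative counterexample whose maximal subgroups are finite and cyclic.*
3. *All $U$-semilattices and all completely metrizable semilattices have (L). In particular, a Polish Clifford semigroup embeds in $M$ if and only if it satisfies $(C_M)$.*

Thus "countable" can be deleted from [1, Theorems 2.7 and 2.9], and (L) is the optimal replacement for the hypotheses $U$ and $U_2$. For example, the power $(\mathbb Z,\min)^{\mathbb N}$ of the discrete chain $\mathbb Z$ is Polish but is not a $U$-semilattice. On the other hand, the identity maps of cofinite sets form a countable subsemilattice of $I_{\mathbb N}$ without (L): consider $\operatorname{id}_{\mathbb N\setminus\{n\}}\to\operatorname{id}_{\mathbb N}$.

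The next theorem removes the Clifford hypothesis.

**Theorem C.** *Let $S$ be a second-countable topological inverse semigroup. Suppose that $S$ is countable and Polish, or that $E$ is locally compact. Then $S$ embeds in $M$ if and only if it satisfies $(C_M)$.*

By van Dantzig's theorem, totally disconnected locally compact groups are non-archimedean. So a locally compact inverse semigroup embeds in $I_{\mathbb N}$ if and only if it is second countable, totally disconnected and weakly ditopological, and $E$ embeds in $I_{\mathbb N}$. For $\mathbb N^{\mathbb N}$ we can treat locally compact semigroups with no algebraic hypothesis.

**Theorem D.** *A locally compact topological semigroup embeds in $\mathbb N^{\mathbb N}$ if and only if it is second countable, is totally disconnected, and satisfies*
$$x_n\to x,\quad y_n\to x,\quad x_nz_n\to w\quad\Longrightarrow\quad y_nz_n\to w. \tag{Eq}$$

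In a compact metrizable semigroup, (Eq) follows by passing to convergent subsequences of $(z_n)$. Hence Theorem D extends [1, Theorem 2.3].

Section 7 shows that, for general inverse semigroups, $(C_M)$ is not sufficient when $S$ is merely Polish, nor when $E$ is merely a $U$-semilattice.

## 2. Preliminaries

We use standard facts on inverse semigroups [5]. The order $\le$ is compatible with multiplication and inversion, and $esf\le s$ for $e,f\in E$. In a Clifford semigroup, idempotents are central and $d$ is a homomorphism.

Adjoin a new identity $1$, and write $s*f=sfs^{-1}$ for $s\in S$ and $f\in E^1=E\cup\{1\}$. Then
$$(st)*f=s*(t*f),\qquad s*(fg)=(s*f)(s*g),\qquad sf=(s*f)s,\qquad s*f\le d(s).$$
An equivalence relation is *open* if all its classes are open.

**Lemma 1** (essentially [4, Theorem 5.5] and [1, Lemma 3.4]). *Let $S$ be a second-countable topological semigroup.*

(a) *If $S$ has the initial topology of a family of homomorphisms into $M$, then $S$ embeds in $M$.*

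(b) *If the classes of open right congruences form a base of $S$, then $S$ embeds in $\mathbb N^{\mathbb N}$.*

*Proof.* (a) By second countability, a countable subfamily generates the topology. It separates points, so it embeds $S$ in $M^{\mathbb N}$. This power embeds in $M$, by letting the factors act on disjoint copies of $\mathbb N$.

(b) An open right congruence $\rho$ has countably many classes. Let $S$ act on $S/\rho\cup\{1\}$ by $[a]s=[as]$ and $1s=[s]$. This gives a continuous homomorphism into $\mathbb N^{\mathbb N}$ under which each $\rho$-class is the preimage of an open set. Apply (a). ∎

Suppose that a semilattice $E$ embeds in $\mathbb N^{\mathbb N}$. Agreement on a given finite subset of $\mathbb N$ is an open right congruence on $E$, and hence a congruence.

Suppose instead that $E$ embeds in $I_{\mathbb N}$. The non-empty sets $\{f:a\in\operatorname{dom}f\}$ are clopen filters, which together with their complements form a subbase. Each clopen filter is a class of an open congruence with at most two classes.

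In either case:
$$\text{the classes of open congruences form a base of }E. \tag{2}$$
These classes are clopen subsemilattices.

## 3. Proof of Theorem A

Let $S$ be a second-countable topological inverse semigroup. For $C\subseteq E$ define
$$s\mathrel{\sigma_C}t\quad\text{if and only if}\quad (s*f\in C\iff t*f\in C)\ \text{ for all }f\in E^1 .$$
This is a right congruence, because $(sz)*f=s*(z*f)$. Part (a) below identifies the stable sets with the two-valued right uniformly continuous functions, in the sense of [8], for the action $*$.

**Lemma 2.**

(a) *$C$ is stable if and only if $\sigma_C$ is open.*

(b) *The stable sets form a Boolean algebra of clopen subsets of $E$.*

(c) *If $C$ is stable and $a\in E$, then $C_a=\{f\in E:af\in C\}$ is stable.*

*Proof.* (a) If $\sigma_C$ is open, the class of $e$ serves as $U$ in (1).

Conversely, let $C$ be stable and let $x\in S$. Take $U$ as in (1) for $e=d(x)$. For all $t$ close enough to $x$, the elements $d(t)$, $g=t*r(x)$ and $tx^{-1}$ lie in $U$. For such $t$ and any $f\in E^1$, two applications of (1) give
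$$t*f=d(t)(t*f)\in C\iff e(t*f)\in C\iff g(t*f)\in C .$$
Now $g(t*f)=t*(r(x)f)=(tx^{-1})*(x*f)$. By (1), this element is in $C$ if and only if $e(x*f)=x*f$ is in $C$. Thus $t\mathrel{\sigma_C}x$.

(b) Closure under Boolean operations is clear from (1). Taking $f=1$ shows that $d^{-1}(C)$ is a union of $\sigma_C$-classes. So it is clopen, and its intersection with $E$ is $C$.

(c) We have $s*f\in C_a$ if and only if $(as)*f\in C$. Hence $as\mathrel{\sigma_C}at$ implies $s\mathrel{\sigma_{C_a}}t$, and so $\sigma_{C_a}$ is open. ∎

### Necessity

Topological inverse subsemigroups of $\mathbb N^{\mathbb N}$ are ditopological [1, Proposition 3.18]. The monoid $I_{\mathbb N}$ is weakly ditopological [1, Proposition 3.13], and this property passes to inverse subsemigroups.

Let $S\subseteq\mathbb N^{\mathbb N}$ and $e\in E$. For finite $A\subseteq\mathbb N$, the elements of $S$ that agree with $e$ on $A\cup Ae$ form an open subsemigroup. So $S$ has small subsemigroups.

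For $a,b\in\mathbb N$, $s\in S$ and $f\in E$, we have
$$a(sfs^{-1})=b\iff (as)f=bs\ \text{ and }\ b\,d(s)=b .$$
For the forward implication, apply $s$, use $sfs^{-1}s=sf$, and then apply $s^{-1}$. For the converse, apply $s^{-1}$ to the first equation. The points $as$, $bs$ and $b\,d(s)$ are locally constant functions of $s$. Therefore $\{f\in E:af=b\}$ is stable. These sets form a subbase of $E$, so the stable sets form a base by Lemma 2(b).

Now let $S\subseteq I_{\mathbb N}$. A subbasic neighbourhood of an idempotent is defined by one of the conditions $as=a$, $a\notin\operatorname{dom}s$, $a\notin\operatorname{im}s$. Each of these defines a subsemigroup, so $S$ has small subsemigroups. Also, $a\in\operatorname{dom}(sfs^{-1})$ if and only if $a\in\operatorname{dom}s$ and $as\in\operatorname{dom}f$. Thus the sets $\{f\in E:a\in\operatorname{dom}f\}$ are stable, which gives the required subbase.

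### Constructing representations

Call $H\subseteq S$ *admissible* if it is a non-empty open inverse subsemigroup, ${\uparrow}H=H$, and $H\cap E$ is closed in $E$. The next lemma is a topological form of Schein's coset representation (see [5, §5.8]).

**Lemma 3.** *Let $H$ be admissible and let $F=H\cap E$. For $x\in d^{-1}(F)$ put $[x]=\{s:sx^{-1}\in H\}$.*

(a) *Each $[x]$ is the class of $x$ under an open right congruence $\rho_H$.*

(b) *There is a continuous homomorphism $\pi_H:S\to I_{\mathbb N}$ under which all the sets $[x]$, the sets $d^{-1}(F)$ and $r^{-1}(F)$, and the complements of these last two, are preimages of open sets.*

*Proof.* (a) The set $Z=S\setminus d^{-1}(F)$ is open. Since $d(sz)\le d(s)$, we have $ZS\subseteq Z$. Define $s\mathrel{\rho_H}t$ to mean that $st^{-1}\in H$ or $s,t\in Z$.

If $st^{-1}\in H$, then $d(s),d(t)\in F$, because $d(st^{-1})\le d(s)$ and $d(ts^{-1})\le d(t)$. Together with $(st^{-1})(tu^{-1})\le su^{-1}$, this shows that $\rho_H$ is an equivalence relation. Its classes are the open sets $[x]$, and $Z$ if it is non-empty.

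Suppose that $st^{-1}\in H$ and $z\in S$. If $d(sz)\in F$, then
$$(sz)(tz)^{-1}=s\,d(z)\,t^{-1}=d(sz)\,st^{-1}\in H.$$
The case $d(tz)\in F$ is symmetric. In the remaining case $sz,tz\in Z$. So $\rho_H$ is a right congruence.

(b) Let $X$ be the countable set of classes other than $Z$. Put $[a]s=[as]$ if $as\notin Z$, and leave it undefined otherwise. Since $ZS\subseteq Z$, this is a homomorphism into the partial maps of $X$.

If $[a]s$ is defined, then $(ass^{-1})a^{-1}=d(as)\in H$, so $[as]s^{-1}=[a]$. Thus $s$ and $s^{-1}$ act as mutually inverse partial bijections. Identify $X$ with a subset of $\mathbb N$, and call the resulting homomorphism $\pi_H$. It is continuous, because the $\rho_H$-classes of $as$ and $as^{-1}$ are locally constant in $s$.

Fix $e\in F$. The point $[e]$ is in the domain of $s$ if and only if $d(s)\in F$, and then $[e]s=[s]$. It is in the image of $s$ if and only if $r(s)\in F$. This proves the assertion about preimages. ∎

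**Lemma 4.** *Let $C$ be stable and let $e\in C$. There is an admissible $K\ni e$ such that $eg\in C$ for every $g\in K\cap E$. If $C$ is a filter, then $K$ can be chosen with $K\cap E=C$.*

*Proof.* Let $p$ be the class of $e$ in the right $S$-set $S/\sigma_C$, and put
$$K=\{s:ps=p=ps^{-1}\}.$$
By Lemma 2(a), this is a clopen inverse subsemigroup containing $e$. If $s\in K$ and $s\le t$, then $pt=p\,d(s)t=ps=p$. Since $s^{-1}\le t^{-1}$, also $pt^{-1}=p$. So $K$ is admissible.

An idempotent $g$ lies in $K$ exactly when
$$egf\in C\iff ef\in C\qquad\text{for all }f\in E^1 .$$
Taking $f=1$ gives $eg\in C$. If $C$ is a filter, the displayed condition is equivalent to $g\in C$. ∎

### Sufficiency

In place of small subsemigroups we use only the following weaker condition. This will matter in Sections 4 and 6.

> **(S)** For each $e\in E$ and each neighbourhood $O$ of $e$ in $S$, the set ${\uparrow}O$ contains a subsemigroup that is a neighbourhood of $e$.

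**Lemma 5.** *Suppose that (S) holds and that the stable sets form a base of $E$. Then for each $e\in E$ and each neighbourhood $O$ of $e$, there is an admissible $H$ with $e\in H\subseteq{\uparrow}O$.*

*Proof.* Let $T\subseteq{\uparrow}O$ be a subsemigroup that is a neighbourhood of $e$. Replacing $T$ by $T\cap T^{-1}$, we may assume that it is an inverse subsemigroup. Let $P$ be its interior. Choose a stable set $C$ with $e\in C\subseteq P$, take $K$ from Lemma 4, and put
$$H=K\cap{\uparrow}T .$$
This is an upward closed inverse subsemigroup with $e\in H\subseteq{\uparrow}O$. Each $g\in K\cap E$ satisfies $g\ge eg\in P$. Hence $H\cap E=K\cap E$, which is closed.

It remains to show that $H$ is open. Let $h\in H$. Then $ehh^{-1}\in P$, so every $s$ close enough to $h$ satisfies $s\in K$ and $esh^{-1}\in P$. For such $s$ we have $s\ge(esh^{-1})h\in{\uparrow}T$, and therefore $s\in H$. ∎

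Now assume the conditions in part 1 or part 2 of Theorem A, with (S) in place of small subsemigroups. In both cases the stable sets form a base of $E$, by Lemma 2(b).

Let $O$ be a neighbourhood of $x\in S$. Take $U,W$ (and $V$, in part 2) from the definition of (weakly) ditopological. Choose a neighbourhood $O'$ of $d(x)$ with $O'x\subseteq U$. By Lemma 5 there is an admissible $H$ with $d(x)\in H\subseteq{\uparrow}O'$. If $sx^{-1}\in H$, then $s\ge(sx^{-1})x\in{\uparrow}U$. So the $\rho_H$-class of $x$ satisfies
$$[x]\subseteq{\uparrow}U. \tag{3}$$

*Part 1.* Choose a stable $C$ with $d(x)\in C\subseteq W$. The $\sigma_C$-class of $x$ lies in $d^{-1}(W)$. By (3), the class of $x$ under the open right congruence $\rho_H\cap\sigma_C$ lies in $O$. Lemma 1(b) applies.

*Part 2.* Let $\tau$ be the initial topology of the homomorphisms $\pi_K$, for all admissible $K$. It is contained in the topology of $S$. By Lemmas 3(b) and 4, the sets $d^{-1}(F)$ and $r^{-1}(F)$ are $\tau$-clopen for every stable filter $F$. Hence $d,r:(S,\tau)\to E$ are continuous. So $[x]\cap d^{-1}(W)\cap r^{-1}(V)$ is a $\tau$-neighbourhood of $x$, and by (3) it lies in $O$. Thus $\tau$ is the topology of $S$, and Lemma 1(a) applies. ∎

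We record the form of this result that will be used most often.

**Corollary 6.** *Suppose that $S$ is ditopological (weakly ditopological suffices if $M=I_{\mathbb N}$) and satisfies (S). If $E$ embeds in $M$ and every class of every open congruence on $E$ is stable, then $S$ embeds in $M$.*

*Proof.* The discussion leading to (2) supplies the required base or subbase of $E$. ∎

## 4. Proof of Theorem B

**Part 1.** Necessity follows from Theorem A. In a Clifford semigroup, $s*f=d(s)f$. So if $\theta$ is an open congruence on $E$, the neighbourhood $U=\{s:d(s)\mathrel\theta e\}$ verifies (1) for every $\theta$-class. Corollary 6 gives sufficiency, even with (S) in place of small subsemigroups.

**Part 2, when (L) holds.** Let $S$ be a second-countable Clifford semigroup satisfying $(C_M)$, and suppose that $E$ has (L). By the previous paragraph, it is enough to prove (S).

Suppose that (S) fails for $e\in E$ and an open neighbourhood $O$ of $e$. Let $(U_n)$ be a decreasing neighbourhood base at $e$. The subsemigroup generated by $U_n$ is not contained in ${\uparrow}O$. So there are products
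$$p_n=a_{n,1}\cdots a_{n,m_n}\notin{\uparrow}O,\qquad a_{n,i}\in U_n .$$
Put $e_n=d(a_{n,1})\cdots d(a_{n,m_n})$. By (2), $E$ has a base of subsemilattices. Since $d$ is continuous, it follows that $e_n\to e$.

By (L), some $f\in O\cap E$ satisfies $f\le e_n$ for infinitely many $n$. Passing to the limit gives $fe=f$. The group $G_f$ is non-archimedean, so it has an open subgroup $V\subseteq O$. Write $V=V'\cap G_f$ with $V'$ open in $S$.

Since $fe\in V'$, we can choose $n$ with both $fU_n\subseteq V'$ and $f\le e_n$. Then $d(fa_{n,i})=f$, and hence $fa_{n,i}\in V$, for every $i$. Consequently
$$p_n\ge fp_n=(fa_{n,1})\cdots(fa_{n,m_n})\in V\subseteq O,$$
which is a contradiction.

**Part 2, when (L) fails.** Take $e_n\to e$ in $Y$ and a neighbourhood $O$ of $e$ such that each element of $O$ is below $e_n$ for only finitely many $n$. By (2), there is an open congruence $\theta$ on $Y$ whose class of $e$ lies in $O$. The set
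$$F=\{f\in Y:ef\mathrel\theta e\}$$
is a clopen filter containing $e$. Each $f\in F$ is below $e_n$ for only finitely many $n$, since $f\ge ef\in O$. Discarding finitely many terms, we assume $e_n\in F$ for all $n\ge1$.

Let $\mathbb T\subseteq\mathbb C$ be the unit circle and let $\zeta_n=\exp(\pi i/n)$. For $f\in F$, let $\Gamma_f$ be the subgroup of $\mathbb T$ generated by $\{\zeta_n:f\le e_n\}$. It is finite and cyclic. For $f\notin F$, let $\Gamma_f=\{0\}$. Since $F$ is a filter, $\Gamma_f\Gamma_g\subseteq\Gamma_{fg}$ for all $f,g\in Y$. Hence
$$S=\{(f,z):z\in\Gamma_f\}\subseteq Y\times(\mathbb T\cup\{0\})$$
is a second-countable commutative topological inverse semigroup, with maximal subgroups isomorphic to the $\Gamma_f$. Since $F$ is clopen, the first projection identifies $E$ with $Y$ topologically.

To see that $S$ is ditopological, consider a basic open set $U=S\cap(W\times V)$, where $W\subseteq F$ or $W\subseteq Y\setminus F$. If $b\in U$, $b\le s$ and $d(s)\in W$, then $b$ and $s$ have the same second coordinate. So ${\uparrow}U\cap d^{-1}(W)\subseteq U$. Thus $S$ satisfies $(C_M)$.

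However, $(e_n,\zeta_n)\to(e,1)$, while $(e_n,\zeta_n)^n=(e_n,-1)$. So $S$ does not have small subsemigroups. By Theorem A it embeds in neither monoid.

**Part 3.** It is immediate that $U$-semilattices have (L). Let $Y$ be a topological semilattice with a complete compatible metric. Let $e_n\to e$ and $\varepsilon>0$.

Put $f_0=e$ and $n_0=0$. Given $f_j\le e$, we have $f_je_n\to f_j$ as $n\to\infty$. So we can choose $n_{j+1}>n_j$ such that $f_{j+1}=f_je_{n_{j+1}}$ is within $\varepsilon2^{-j-1}$ of $f_j$. The sequence $(f_j)$ converges to some $f$ at distance at most $\varepsilon$ from $e$. Since $f_i\le e_{n_j}$ for $i\ge j\ge1$, we get $f\le e_{n_j}$ for all $j\ge 1$. This proves (L).

Finally, if $S$ is Polish, then so is its closed subset $E$. ∎

**Remark.** Theorem B contains [1, Theorems 2.11 and 2.12], although those do not assume continuous inversion or second countability. Continuity of inversion is part of being ditopological, and it is automatic for Clifford subsemigroups of $M$ [1, Theorem 2.8].

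Second countability follows from $(C_M)$ when $S$ is Clifford and $E$ is a $U$-semilattice. Let $Q_a$ be the interior in $E$ of $E\cap{\uparrow}a$. By [2, Proposition 2.5], there is a countable $A\subseteq E$ such that every neighbourhood of each $e$ contains some $a\in A$ with $e\in Q_a$. Consider the open sets
$$\{s:d(s)\in W\cap Q_a,\ as\in B\},$$
where $a\in A$, and $W$ and $B$ range over countable bases of $E$ and $G_a$. Given an open $U\ni x$, we can choose $a$ and $B$ with $d(x)\in Q_a$ and $ax\in B\subseteq U$. The displayed set then lies in ${\uparrow}U\cap d^{-1}(W)$. As $S$ is ditopological, these sets form a countable base.

## 5. Proof of Theorem D

Suppose that $x_n\to x$ and $y_n\to x$ in $\mathbb N^{\mathbb N}$, and let $a\in\mathbb N$. For large $n$ we have $ax_n=ay_n$, and hence $ax_nz_n=ay_nz_n$. So every subsemigroup of $\mathbb N^{\mathbb N}$ satisfies (Eq). The other two conditions are clearly necessary.

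For the converse we adapt the syntactic congruence argument known from the compact case [6, 9]. Since $S$ is locally compact and totally disconnected, its compact open sets form a base. For such a set $C$, define a right congruence by
$$s\sim t\quad\text{if and only if}\quad(sz\in C\iff tz\in C)\ \text{ for all }z\in S\cup\{1\}.$$
The set $C$ is a union of classes. By Lemma 1(b), it suffices to show that $\sim$ is open.

If it is not, there are $y_n\to x$ and $z_n\in S\cup\{1\}$ such that exactly one of $xz_n$ and $y_nz_n$ lies in $C$. Since $C$ is clopen, $z_n\ne1$ for large $n$. Pass to a subsequence along which the same one of the two products lies in $C$ and converges to some $w\in C$. By (Eq), the other product also converges to $w$. So it eventually lies in the open set $C$, a contradiction. ∎

## 6. Proof of Theorem C

Only sufficiency needs proof, so assume $(C_M)$. Following [2], call $k\in E$ *locally minimal* if the closed filter $P_k=\{f\in E:f\ge k\}$ is open in $E$.

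**Step 1: every open neighbourhood $O\subseteq E$ of a point $e$ contains a locally minimal $k\le e$.**

The space $E$ is zero-dimensional, since it embeds in $M$. For locally compact zero-dimensional semilattices, the assertion is [2, Proposition 2.4(2)].

If $S$ is countable and Polish, then every non-empty subset has an isolated point, by Baire's theorem applied to its closure. Let $k$ be isolated in $O\cap eE$. Then $\{k\}$ is open in $eE$. The filter $P_k$ is the preimage of $\{k\}$ under the continuous map $E\to eE$, $f\mapsto fk$. So it is open.

**Step 2: $S$ satisfies (S).**

For locally minimal $k$, put
$$N_k=\{s\in S:s*k\ge k\text{ and }s^{-1}*k\ge k\}.$$
This is an open inverse subsemigroup containing $P_k$. For $s\in N_k$,
$$k\ge d(s)k=s*(s^{-1}*k)\ge s*k\ge k .$$
So $s*k=k$, and likewise $s^{-1}*k=k$. It follows that $sk=ks\in G_k$. Thus $s\mapsto ks$ is a continuous homomorphism $N_k\to G_k$.

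Given an open neighbourhood $O$ of $e\in E$ in $S$, choose a locally minimal $k\in O$ with $k\le e$. Choose an open subgroup $V$ of $G_k$ with $V\subseteq O$. Then $\{s\in N_k:ks\in V\}$ is an open subsemigroup that contains $e$ and lies in ${\uparrow}O$.

**Step 3: the countable Polish case.**

Each maximal subgroup is closed in $S$. So it is a countable Polish group, and hence discrete.

Let $\theta$ be an open congruence on $E$ and let $e\in E$. Choose a locally minimal $k\le e$ with $k\mathrel\theta e$. Then
$$U=\{s\in N_k:ks=k,\ d(s)\mathrel\theta e\}$$
is an open neighbourhood of $e$. For $s\in U$ and $f\in E$,
$$s*f=d(s)(s*f)\ \mathrel\theta\ k(s*f)=(ks)*f=kf\ \mathrel\theta\ ef .$$
So every $\theta$-class is stable, and Corollary 6 applies.

**Step 4: if $E$ is locally compact, then every compact open $C\subseteq E$ is stable.**

By (2) and Lemma 1(b), $E$ embeds in $\mathbb N^{\mathbb N}$. So $E$ satisfies (Eq).

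Suppose that $C$ is not stable. Then there are $s_n\to e\in E$ and $f_n\in E$ such that exactly one of $s_n*f_n$ and $ef_n$ lies in $C$. Pass to a subsequence along which the same one lies in $C$ and converges to some $w\in C$. In both cases $ew=w$, because $d(s_n)\to e$. Note also that $r(s_n)\to e$.

* If $ef_n\to w$, then $r(s_n)f_n\to w$ by (Eq). Hence $s_n*f_n=s_n*(r(s_n)f_n)\to e*w=w$.
* If $s_n*f_n\to w$, then $r(s_n)f_n=s_n^{-1}*(s_n*f_n)\to w$. Hence $ef_n\to w$ by (Eq).

So both sequences eventually lie in $C$, a contradiction. The stable sets therefore form a base of $E$. Together with Step 2 and the sufficiency proof in Section 3, this settles the case $M=\mathbb N^{\mathbb N}$.

**Step 5: $E$ locally compact and $M=I_{\mathbb N}$.**

Let $O$ be a compact neighbourhood of $e$ in $E$. Since $E$ embeds in $I_{\mathbb N}$, there are clopen filters $F,F_1,\dots,F_m$ with
$$e\in C:=F\setminus(F_1\cup\dots\cup F_m)\subseteq O .$$
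By Step 1 we may shrink $F$ to $P_k$, for a locally minimal $k\le e$. Replace each $F_i$ by $F_i\cap P_k$. Then discard, one at a time, any $F_i$ that is empty or is contained in the union of the others. It suffices to show that $P_k$ and the remaining $F_i$ are stable.

We verify (1) for $P_k$ at an idempotent $g$. If $g\notin P_k$, use the neighbourhood $\{s:d(s)\notin P_k\}$. For $s$ in this set, neither $s*f$ nor $gf$ lies in $P_k$. If $g\in P_k$, use $N_k$. For $s\in N_k$, the inequality $f\ge k$ implies $s*f\ge k$. Conversely, $s*f\ge k$ implies $f\ge s^{-1}*(s*f)\ge k$. Since $f\ge k$ is equivalent to $gf\ge k$, the filter $P_k$ is stable.

The set $C$ is compact and open, so it is stable by Step 4. Hence $D=P_k\setminus C=F_1\cup\dots\cup F_m$ is stable. Choose $a_i\in F_i$ lying in no other $F_j$. Because the $F_j$ are filters,
$$F_i=\{f\in E:a_if\in D\}.$$
This set is stable by Lemma 2(c).

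Thus the stable filters and their complements form a subbase of $E$. Step 2 and the sufficiency proof in Section 3 finish the argument. ∎

## 7. Limits of the criterion $(C_M)$

Let a topological group $G$ act continuously on the left, by automorphisms, on a topological semilattice $Y$. Give $Y\rtimes G=Y\times G$ the product topology and the multiplication
$$(p,g)(q,h)=(p\cdot gq,\ gh).$$
This is a topological inverse semigroup with $(p,g)^{-1}=(g^{-1}p,g^{-1})$. Its semilattice is $Y\times\{1\}$, which we identify with $Y$. Then $d(p,g)=p$ and $(p,g)*q=p\cdot gq$. The maximal subgroup at $p$ is the stabiliser of $p$ in $G$. Comparable elements have the same second coordinate, so $Y\rtimes G$ is ditopological.

**Example 7.** *There is a Polish inverse semigroup with trivial maximal subgroups that satisfies $(C_M)$ for both $M$ but embeds in neither.*

Let $G=\{x\in c_0:x_n\in\frac1n\mathbb Z\text{ for all }n\ge1\}$, a closed subgroup of the Banach space $c_0$. The norm takes rational values on $G$. So balls of irrational radius are clopen, and $G$ is zero-dimensional.

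Let $Y$ be the semilattice of non-empty compact subsets of $G$ under union, with the Hausdorff metric. It is Polish and carries the Vietoris topology [7, §4.F]. For clopen $B\subseteq G$, the indicator function of $\{A\in Y:A\subseteq B\}$ is a continuous homomorphism into $(\{0,1\},\cdot)$. These maps generate the Vietoris topology, because $G$ is zero-dimensional. So $Y$ embeds in $M$ by Lemma 1(a).

Let $G$ act on $Y$ by translation. All stabilisers are trivial, because compact sets are bounded. Thus $Y\rtimes G$ satisfies $(C_M)$.

Let $u_n$ be the $n$th unit vector and put $s_n=(\{0\},u_n/n)$. Then $s_n$ converges to the idempotent $(\{0\},0)$, but the second coordinate of $s_n^n$ has norm $1$. So $Y\rtimes G$ does not have small subsemigroups, and by Theorem A it embeds in neither monoid.

**Example 8.** *There is a second-countable inverse semigroup that has small subsemigroups, satisfies $(C_M)$ for both $M$, and has a $U$-semilattice of idempotents, but embeds in neither monoid.* In particular, the stability conditions in Theorem A cannot be replaced by "$E$ embeds in $M$".

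Let $Y=(\mathbb Q,\min)$ with the order topology. It is a $U$-semilattice. It embeds in $M$ by Lemma 1(a), applied to the indicator functions of the rays $(\alpha,\infty)$ with $\alpha$ irrational.

Let $G=\operatorname{Aut}(\mathbb Q,<)$, with the pointwise stabilisers $\operatorname{Fix}(A)$ of finite sets $A$ as a base at the identity. The action on $Y$ is continuous, since any $h$ that agrees with $g$ at $p$ and $p'$ maps the interval $(p,p')$ onto $(gp,gp')$. Hence $Y\rtimes G$ satisfies $(C_M)$. The sets $(p,p')\times\operatorname{Fix}(A)$ with $p,p'\in A$ are open subsemigroups, so $Y\rtimes G$ has small subsemigroups.

Let $C\subseteq\mathbb Q$ be stable and let $e\in\mathbb Q$. Applying (1) to elements $(e,g)$ gives a finite set $A\ni e$ such that
$$gq\in C\iff q\in C\qquad\text{for all }g\in\operatorname{Fix}(A),\ q\le e .$$
So membership in $C$ is constant on each of the open intervals into which $A$ cuts $(-\infty,e)$. Since $C$ is clopen, membership is constant on $(-\infty,e]$. As $e$ was arbitrary, $C$ is $\varnothing$ or $\mathbb Q$. By Theorem A, $Y\rtimes G$ embeds in neither monoid.
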